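# The capacity of streaming codes with several packets per frame under burst and isolated erasures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badr, Patil, Khisti, Tan and Apostolopoulos studied streaming codes that send $M$ packets per source message over a channel that erases either a burst of $B$ packets or $N$ arbitrary packets in each window. The capacity is known for $M=1$ and for $N=1$. They left the case $M>1$, $N>1$ open. For $N\le M$ we determine the capacity for every burst length up to the delay, except those within a few frames of either end of this range. The answer involves new entropy bounds, which can be strictly stronger than the classical one. For $N\ge M$ we attain the classical bound when $M$ divides $B-N$, and throughout an explicit high-rate region. We also show that it is not always attainable.

## 1. Problem and results

Time is divided into slots, and *frame* $i$ is the set of slots $[iM,(i+1)M)$. A message $s_i\in\mathbb F_q^k$ arrives at the start of frame $i$ and must be decoded by the end of frame $i+T$. Each slot carries a packet in $\mathbb F_q^n$, which may be any function of the messages that have arrived. The rate is $R=k/(Mn)$.

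In any $W$ consecutive slots, the channel erases either at most $N$ packets or a single burst of at most $B$ packets. The capacity $C$ is the supremum of achievable rates over all fields. This is the model of [1]. Throughout,

$$L=M(T+1)\le W,\qquad 1\le N\le B\le MT,\qquad G=L-N,\qquad B=bM+\beta\quad(0\le\beta<M).$$

### Previous results

* **$M=1$.** Theorems 1 and 2 of [1] give $C\le G/(G+B)$ and a nearly matching code. Fong et al. [2] and Krishnan and Kumar [3] proved equality. The field size was later reduced [4, 5, 6].
* **$N=1$.** Theorem 3 of [1] gives
$$C=C_1:=\min\Big\{\frac{T}{T+b},\ 1-\frac{B}{M(T+b+1)}\Big\}.$$
* **$N=B$.** Leong and Ho [7] obtain $C=1-B/L$. With the previous item, this also settles $B<M$.
* **General $M$ and $N$.** This is posed as open in [1], and I know of no later solution. The robust codes of [1] have rate at most $C_1(1-N/L)$. Splitting each message into $M$ parts and applying [2, 3] with delay $MT$ gives rate $(G-M+1)/(G-M+1+B)$. The available upper bounds are $C_1$ and $G/(G+B)$.

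### New results

Let $\Lambda$ consist of the pairs $(0,\beta)$ and $(1,0)$, together with

$$\Big(\frac\beta N,\,0\Big),\quad\Big(\frac{M-N}{M+N-2\beta},\,\frac{\beta(N-\beta)}{M+N-2\beta}\Big)\qquad\text{if }\beta<N\le2\beta,$$

$$\Big(\frac{M-N+\beta}{2M-N},\,0\Big),\quad\Big(\frac{M-N}{2(M-2\beta)},\,\frac{\beta(N-2\beta)}{2(M-2\beta)}\Big)\qquad\text{if }N>2\beta.$$

**Theorem 1.** Let $N\le M$ and put
$$r^*=\max_{(p,q)\in\Lambda}\frac{B-q}{T+b+p}.$$
Then $C\le1-r^*/M$. Equality holds in each of the following cases:

* (a) $4\le b\le T-6$;
* (b) $N\le\max\{\beta,\ bM/(T+b)\}$;
* (c) $\beta=0$.

In cases (b) and (c) we have $C=C_1$, so the isolated erasures cost no rate.

**Theorem 2.** Let $N\ge M$. Then $C=G/(G+B)$ in each of the following cases:

* (a) $M$ divides $B-N$;
* (b) $G>B$ and $\dfrac{N+2M}{B}+\dfrac{2M}{G-B}\le1$.

**Proposition 3.** If $N=M$ and $M(T-1)<B<MT$, then $C<G/(G+B)$.

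The two formulas agree at $N=M$, so Proposition 3 shows that both theorems need some restriction on the parameters.

For given $M$, $T$ and $N\le M$, Theorem 1 settles all but fewer than $8M$ of the burst lengths $B\le MT$. Theorem 2(a) contains the capacity theorem of [2, 3] as the case $M=1$. For fixed $M$, Theorem 2(b) applies for all large $T$ whenever $N/L\to x$ and $B/L\to y$ with $x<y<1-x$. This covers the interior of the region where the rate exceeds $1/2$.

**Examples.** For $M=40$ and $T=2$, the simulations in [1] use codes of rate about $40/63$ that correct $(N,B)=(1,58)$ or $(5,53)$. Theorem 1(b) corrects $(18,58)$ at the rate $51/80>40/63$, which is optimal.

For $(M,T,N,B)=(10,10,8,44)$, the earlier bounds give $93/137\le C\le51/73$. Theorem 1(a) gives $C=101/145$, so neither was tight.

I do not determine the capacity outside the listed cases, and I do not optimize the field size.

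**Notation.** Call $E\subseteq[0,L)$ *admissible* if $|E|\le N$ or $E$ is an interval of length at most $B$. Write $E_t\subseteq[0,M)$ for the part of $E$ in frame $t$, shifted to frame $0$.

## 2. Upper bounds

If $E$ is admissible, the channel may erase exactly $iM+E$. Hence every valid code has the following property.

> **(D)** Frame $i$ is a function of the earlier frames and the packets in $iM+([0,L)\setminus E)$.

We first recall the periodic argument of [1, 8]. Erase $B$ slots, deliver $G$ slots, and repeat. A window of length $L$ either meets at most one burst, or contains a whole gap and hence at most $N$ erasures. By (D) and induction, all frames are determined. Thus $C\le G/(G+B)$.

### 2.1 Entropy relations

Entropy converses for streaming codes appear in [7, 9]. Here we use them to extract a submodular function on a single frame.

Take independent uniform messages, and measure entropy in packets. For $A\subseteq[0,2L)$, let $f(A)$ be the limiting average over $i$ of the entropy of the packets in $iM+A$, conditioned on all frames before $i$. Take the limit along a subsequence on which these finitely many averages all converge.

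The first $\tau$ frames have entropy between $(\tau-T)RM$ and $\tau RM$. The chain rule therefore gives $f([0,tM))=tRM$. Put
$$r=(1-R)M,\qquad \mu=B-(T+b)r,\qquad \nu_t(E)=tRM-f([0,tM)\setminus E).$$
Thus $\nu_t(E)$ is the average uncertainty about the packets in $E$ left after $t$ frames.

Frame $t$ delivers $M-|E_t|$ packets, so
$$\nu_{t+1}(E)\ge\nu_t(E)+|E_t|-r.\tag{1}$$
Let $E-M$ denote the shift of $E$, with negative slots discarded. Then
$$\nu_{t+1}(E)=\nu_t(E-M)\tag{2}$$
if $E_0=\emptyset$. By (D), it also holds if $t\ge T$ and $E$ lies in an admissible set.

For $S\subseteq[0,M)$ define
$$\rho(S)=|S|-\nu_1(S),\qquad\kappa(S)=\nu_T(S).$$
The function $\rho$ is monotone and submodular, with $\rho(\emptyset)=0$ and $\rho([0,M))=r$. Let $F$ and $Z$ be the first and the last $\beta$ slots of a frame, and let $\bar F=[0,M)\setminus F$.

**Lemma 4.** We have $\kappa(S)+\rho(S')\le r$ whenever $|S|+|S'|\le N$. Moreover,
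$$\kappa(F)\ge\mu,\qquad\rho(Z)\ge\mu,\qquad\rho(\bar F)\ge r-\beta+\mu.$$

*Proof.* Let $E=S\cup(S'+TM)$. By (2), $\nu_{T+1}(E)=\nu_1(S')$. By (1), this is at least $\kappa(S)+|S'|-r$. That proves the first claim.

For $E=[0,B)$, (2) and (1) give $\kappa(F)=\nu_{T+b}(E)\ge\mu$.

For $E=[M-\beta,(b+1)M)$, they give
$$0=\nu_{T+b+1}(E)\ge\nu_1(Z)+bM-(T+b)r=\mu-\rho(Z).$$

Finally, conditioning reduces entropy, so $\mu\le\nu_T(F)\le\nu_1(F)=\beta-\rho(F)$. Now use $\rho(F)+\rho(\bar F)\ge r$. ∎

We use Han's averaging inequality [10] in the following form. If $\rho$ is submodular and $J$ is a uniformly random $j$-subset of $A$, then
$$\mathbb E\,\rho(S\cup J)\ge\Big(1-\frac j{|A|}\Big)\rho(S)+\frac j{|A|}\,\rho(S\cup A).\tag{3}$$
Indeed, submodularity makes the left side concave in $j$.

### 2.2 The bound in Theorem 1

It suffices to prove $\mu\le pr+q$ for every $(p,q)\in\Lambda$. Lemma 4 gives $\mu\le\beta$ and $\mu\le r$.

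Suppose $d=N-\beta>0$. By Lemma 4, $\mu+\rho(D)\le r$ for every $d$-set $D$.

If $d\le\beta$, average over $D\subseteq Z$, and separately over $D\subseteq\bar F$. By (3),
$$\mu+\frac d\beta\,\mu\le r,\qquad\mu+\frac d{M-\beta}(r-\beta+\mu)\le r.\tag{4}$$

If $d>\beta$, take $D=Z\cup J$ with $|J|=N-2\beta$. Average over $J\subseteq[0,M)\setminus Z$, and separately over $J\subseteq\bar F\setminus Z$. This gives
$$2\mu+\frac{N-2\beta}{M-\beta}(r-\mu)\le r,\qquad2\mu+\frac{N-2\beta}{M-2\beta}(r-\beta)\le r.\tag{5}$$

Solving (4) and (5) for $\mu$ gives the remaining pairs of $\Lambda$. ∎

### 2.3 Proof of Proposition 3

Here $b=T-1\ge1$ and $0<\beta<M$. Suppose $C=G/(G+B)$. Take a limit point of the functions $f$ of codes whose rates tend to $C$. All the relations above persist, with $r=MB/(MT+B)<M/2$ and $\mu=r\beta/M$.

Put $d=M-\beta$. Every $d$-set $D$ satisfies $\rho(D)\le r-\kappa(F)\le rd/M$. By (3), equality holds throughout, so $\kappa(F)=\mu$.

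The average of $\rho$ over $j$-sets is concave in $j$ and meets its chord at $j=d$, so it is linear. Hence $\sum_x\rho(\{x\})=r$, which forces $\rho$ to be additive. All $d$-sets have the same value, so $\rho(S)=r|S|/M$.

Let $Q=[0,M)$. Applying (2) and (1) to $E=[M-\beta,(b+1)M)$ gives
$$\kappa(Q)=\nu_{T+b}(E)\ge\mu+r-\rho(Z)=r.$$
For $1\le t<T$, the set $Q\cup(F+tM)$ lies in $[0,B)$. Since $f$ is submodular, $\nu_T$ is superadditive on disjoint sets. Therefore
$$\nu_{T+1-t}(F)=\nu_{T+1}\big(Q\cup(F+tM)\big)\ge\kappa(Q)+\nu_{T-t}(F)-r\ge\nu_{T-t}(F).$$
It follows that $\mu=\nu_T(F)\ge\nu_1(F)=\beta-\mu$. This means $r\ge M/2$, a contradiction. ∎

## 3. Tools for the constructions

We work over the algebraic closure $\mathbb F$ of $\mathbb F_2$. Each code has finitely many coefficients, so it is defined over a finite field.

Let $X=(\mathbb F^n)^M$ be the space of one frame. A code is given by a space $Y$ and linear maps $H_{t,i}:X\to Y$ for $i\le t$. The maps vanish for large $t-i$ and are unchanged when $T+1$ is added to both indices. The frames $x[i]$, taken to be zero for $i<0$, satisfy
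$$\text{check }t:\qquad\sum_{i\le t}H_{t,i}\,x[i]=0.$$
If every $H_{t,t}$ is onto, the message $s_t$ selects one of the solutions $x[t]$. This is a causal encoder of rate $1-\dim Y/(Mn)$.

Consider any $T+1$ consecutive frames, renumbered $0,\dots,T$. By sequential decoding, the code is valid if the following holds in every such window, for every admissible $E$.

> **(★)** Every vector supported on $E$ that satisfies checks $0,\dots,T$ vanishes on frame $0$.

Property (★) passes to subsets of $E$. Among bursts, it therefore suffices to treat $E=[x,x+B)$ with $0\le x<M$.

We choose coefficients *generically*: finitely many lower bounds on ranks, each valid for some choice of the free coefficients, hold simultaneously for a suitable choice. In particular, if the nonzero entries of a matrix are free, then columns that can be matched to distinct rows through nonzero entries are generically independent.

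**Lemma 5.** Fix all maps except $H_{T,0}$. Let $\mathcal K$ be the space of vectors supported on $E$ that satisfy checks $0,\dots,T-1$. Let $u$ be the dimension of its projection to frame $0$. Let $\iota$ be the dimension of the image, under check $T$, of the elements of $\mathcal K$ that vanish on frame $0$. The following are equivalent:

1. (★) holds for some $H_{T,0}$;
2. (★) holds for generic $H_{T,0}$;
3. $u+\iota\le\dim Y$.

*Proof.* Let $P$ be the projection and $I$ the image. Lift $z\in P$ to $\mathcal K$ and evaluate check $T$ modulo $I$. This defines a linear map $P\to Y/I$ of the form $z\mapsto H_{T,0}z+\Theta z$, where $\Theta$ does not depend on $H_{T,0}$. Property (★) says that this map is injective. As $H_{T,0}$ varies, it ranges over all linear maps $P\to Y/I$. ∎

The numbers $u$ and $\iota$ involve none of the maps $H_{i+T,i}$. So if $u+\iota\le\dim Y$ in all cases, we may choose those maps last, generically. Note also that
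$$u+\iota=\dim\mathcal K-\dim\{z\in\mathcal K:\ z\text{ vanishes on frame }0\text{ and satisfies check }T\}.\tag{6}$$

**Lemma 6.** Suppose slot $y\in E$ holds $n_y$ symbols. Suppose bin $j$ accepts at most $c_j$ symbols, all from slots in a set $I_j$, and at most one from each slot. Then all but
$$\max_{A\subseteq E}\Big(\sum_{y\in A}n_y-\sum_j\min\{c_j,|A\cap I_j|\}\Big)$$
symbols can be assigned to bins.

*Proof.* Apply max-flow min-cut, with capacity $n_y$ from the source to $y$, capacity $1$ from $y\in I_j$ to $j$, and capacity $c_j$ from $j$ to the sink. ∎

As in [1, 8], the codes below hide part of each frame from the checks until its deadline approaches.

## 4. Proof of Theorem 1(b)

Assume $\beta>0$, so $b<T$. The case $\beta=0$ is treated in Section 6. Put
$$\beta^*=\max\{\beta,\ bM/(T+b)\},\qquad B^*=bM+\beta^*,\qquad r=\frac{B^*}{T+b+1}.$$
Then $1-r/M=C_1$, $r\le\beta^*<M$ and $r\le M/2$.

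Choose $n$ so that $nr$ and $n\beta^*$ are integers. In this section, measure lengths and dimensions in units of $n$ symbols.

Let $U\subseteq X$ be an MDS code of dimension $r$ on the initial segment of length $\beta^*$. Take $\dim Y=r$. Choose $H_{t,i}$ generically for $t-i\le T$, subject to vanishing on $U$ when $t-i<T$. Since $M-r\ge r$, the map $H_{t,t}$ is onto.

Let $E$ have size at most $\beta^*$, or be a burst $[x,x+B^*)$ with $x<M$. The subspace of $U$ supported on $E_t$ has dimension
$$\kappa_t=\big(|E_t\cap[0,\beta^*)|-\beta^*+r\big)^+.$$
Frame $t$ contributes $|E_t|-\kappa_t$ unknowns, which appear generically in checks $t,\dots,T$. Frame $0$ contributes $\kappa_0$ further unknowns, which appear only in check $T$.

Let $n_t$ be the number of unknowns that first appear in check $t$. By Hall's theorem, checks $0,\dots,j$ determine all their unknowns if
$$n_a+\dots+n_j\le(j-a+1)r\qquad(0\le a\le j).\tag{7}$$

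We have $\sum_t n_t\le B^*-br=(T+1)r$. For $|E|\le\beta^*$ this is immediate, and for a burst it follows from $\kappa_1=\dots=\kappa_b=r$.

If $\kappa_0=0$, take the least $j$ with $n_0+\dots+n_j\le(j+1)r$. Then (7) holds, and frame $0$ is determined.

If $\kappa_0>0$, we verify (7) for $j=T$ and $a\ge1$.

* If $|E|\le\beta^*$, the left side is at most $\kappa_0+|E|-|E_0|\le r$.
* If $E$ is a burst ending in frame $l$ and $a>l$, the left side is $\kappa_0\le r$.
* If $E$ is such a burst and $a\le l$, then $n_0=\dots=n_{a-1}=M-r\ge r$. Subtract these from the total.

Thus (★) holds, and the rate $C_1$ is achievable. ∎

## 5. Proof of Theorem 1(a)

By parts (b) and (c), we may assume $0<\beta<N\le M$. Put $\psi(r)=\min_{(p,q)\in\Lambda}(pr+q)$. We first realize the extremal functions $\rho$ and $\kappa$ of Section 2 within one frame, and then build a streaming code from them.

### 5.1 Frame codes

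A *frame code* with unit $n$ consists of spaces $P_0,\dots,P_{M-1}$ of dimension at most $n$, and a surjection $H:\bigoplus_xP_x\to Y_0$ with $\dim\ker H=\dim Y_0$. Write $P_S=\bigoplus_{x\in S}P_x$. In this section,
$$r=\frac{\dim Y_0}n,\qquad\rho(S)=\frac{\dim H(P_S)}n,\qquad\kappa(S)=\frac{\dim(P_S\cap\ker H)}n.$$

**Lemma 7.** For every rational $r\in[0,M/2]$ there is a frame code that satisfies the following, with $\mu=\psi(r)$.

* **(F1)** $\kappa(S)+\rho(S')\le r$ whenever $|S|+|S'|\le N$.
* **(F2)** $\rho(\text{last }y\text{ slots})+\kappa(\text{first }z\text{ slots})\ge\mu+jr$ whenever $y+z=\beta+jM$ and $j\in\{0,1\}$.

*Proof.* Call a symbol *free* if $H$ kills it, and *checked* if $H$ maps it to a coordinate of its own. Rational numbers of symbols are made integral by scaling.

**Case $2\beta\le M$.** Put $\alpha=\mu/\beta\le1$. Each pair in $\Lambda$ satisfies $pr+q\ge\beta r/M$ at $r=0$ and at $r=M/2$, by substitution. Hence $\alpha\ge r/M$.

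Choose a rational $\omega\in[0,\min\{\alpha,1/2\}]$ such that, with $\gamma=\min\{\omega,1-\alpha\}$,
$$\beta\alpha+(M-2\beta)\omega+\beta\gamma=r.$$
This is possible because the left side is $\mu\le r$ at the lower endpoint and $M\min\{\alpha,1/2\}\ge r$ at the upper one.

Let $a_0\ge\dots\ge a_{M-1}$ consist of $\beta$ copies of $\alpha$, then $M-2\beta$ copies of $\omega$, then $\beta$ copies of $\gamma$. Give slot $x$ exactly $na_x$ free symbols and $na_{M-1-x}$ checked symbols. Their total is at most $n$.

The left side of (F2) is $\Phi(y)+\Phi(z)$, where $\Phi(y)=a_0+\dots+a_{y-1}$. For $j=0$ it equals $\mu$. For $j=1$, concavity shows that it is at least $\Phi(\beta)+\Phi(M)=\mu+r$.

If $N\le2\beta$, the left side of (F1) is at most $N\alpha\le r$. Otherwise it is at most $2\mu+(N-2\beta)\omega$. Here $\omega=(r-\mu)/(M-\beta)$ if $\gamma=\omega$, and $\omega=(r-\beta)/(M-2\beta)$ if $\gamma=1-\alpha$. So (F1) follows from (5), which holds for $\mu=\psi(r)$.

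**Case $2\beta>M$.** Put
$$m=M-\beta,\quad c=2\beta-M,\quad d=N-\beta,\quad e=M-N,\quad h=m+d.$$
Then $m=d+e$, $\beta=m+c$ and $h=N-c$.

We give two frame codes, stating their dimensions before division by the unit. Each has a third kind of symbol, called *linked*. On the linked symbols, $H$ is the parity-check matrix of a single MDS code.

*Code I* has unit $2\beta-e$. Its MDS code has $m(\beta-e)=ce+\beta d$ parity checks. The numbers of symbols per slot are:

| slots | free | checked | linked |
|---|---|---|---|
| first $m$ | $\beta$ | $0$ | $\beta-e$ |
| middle $c$ | $\beta-e$ | $\beta-e$ | $e$ |
| last $m$ | $\beta d/m$ | $\beta$ | $0$ |

These fit within the unit because $\beta d/m\le\beta-e$. The rank and the nullity of $H$ are both $r_{\rm I}=\beta N$.

Each slot has at most $\beta$ symbols that are not free, so $\rho(S)\le\beta|S|$. The linked symbols in the first $m$ slots have independent columns, so also $\kappa(S)\le\beta|S|$. This gives (F1).

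For $y\le\beta$, both $\rho(\text{last }y)$ and $\kappa(\text{first }y)$ equal $\beta y$. For $0\le i\le m$,
$$\rho(\text{last }\beta+i)=\beta^2+\min\{i(\beta-e),\beta d\}\ \ge\ \beta^2+i\beta d/m=\kappa(\text{first }\beta+i).$$
Thus (F2) holds with $\mu_{\rm I}=\beta^2$.

*Code II* has unit $2h$. Its MDS code has $ce$ parity checks.

| slots | free | checked | linked |
|---|---|---|---|
| first $\beta$ | $h$ | $2d$ | $e$ |
| last $m$ | $2d$ | $2m$ | $0$ |

If $S$ has $s_1$ slots among the first $\beta$ and $s_2$ among the last $m$, then
$$\kappa(S)=h|S|+e\lambda(S),\qquad\rho(S)=h|S|-e\lambda(S),\qquad\lambda(S)=(s_1-c)^+-s_2.$$
In particular, the rank and the nullity are both $r_{\rm II}=hM$.

If $|S|+|S'|\le N$, then $\lambda(S)-\lambda(S')\le(|S|-c)^++\min\{|S'|,m\}\le h$. This gives (F1). For both values of $j$ in (F2), we have $\lambda(\text{first }z)-\lambda(\text{last }y)=m$. So (F2) holds with $\mu_{\rm II}=h\beta+em$.

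Now divide by the units. The empty code and Code I lie on the line $\mu=\beta r/N$. Codes I and II lie on the line $\mu=(er+\beta d)/h$, and Code II has $r=M/2$. Both lines belong to $\Lambda$.

Direct sums realize rational convex combinations and preserve (F1) and (F2). So each rational $r\in[0,M/2]$ is attained with some $\mu\ge\psi(r)$. ∎

### 5.2 The streaming code

Take $r=r^*$. Then
$$\frac{bM}{T+b}\le r\le\frac B{T+b}\le\frac M2,\qquad B-(T+b)r\le\psi(r).$$
The hypothesis $4\le b\le T-6$ gives $(T-b)(b-1)\ge4b$ and $T(b-2)\ge3b$. Consequently
$$(T-b-2)r\ge M,\qquad(T-1)r\ge2M.\tag{8}$$

Take the frame code of Lemma 7, with unit $n$. The packet in position $x$ of a frame will lie in $(P_x\otimes\mathbb F^M)\oplus V_x$, where $V_x$ brings the dimension up to $Mn$. Write $\dim V_x=Mn\,v_x$, so $0\le v_x\le1$. Let $v(A)$ be the sum of these numbers over a set $A$ of slots. Within one frame, $v(S)=|S|-\rho(S)-\kappa(S)$.

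Let $\pi[t]$ collect the first components of the packets in frame $t$, and let $\xi_y$ be the $V$-component in slot $y$. Choose vectors $a_y\in\mathbb F^M$ with period $L$, such that any $M$ vectors in one period are independent. Put $Y=Y_0\otimes\mathbb F^M$, and let check $t$ be
$$(H\otimes I)\,\pi[t]+\sum_{y=(t-T+1)M}^{tM-1}\phi_{t,y}(\xi_y)\otimes a_y+H_{t,t-T}\,x[t-T]=0.$$
Here the $\phi_{t,y}$ are generic linear maps into $Y_0$. The rate is $1-r/M$.

We verify $u+\iota\le Mnr$ in Lemma 5. For $t\ge1$ put $Y_t=Y_0/H(P_{E_t})$, which has dimension $n(r-\rho(E_t))$. Let $\bar\phi_{t,y}$ be the induced map into $Y_t$. Every element of $\mathcal K$ satisfies
$$\sum_{y\in E,\ y<tM}\bar\phi_{t,y}(\xi_y)\otimes a_y=0\qquad(1\le t<T).\tag{9}$$

**Isolated erasures.** Let $|E|\le N\le M$. The vectors $a_y$, $y\in E$, are independent, so each term of (9) vanishes. By (8),
$$\sum_{t=1}^{T-1}\dim Y_t\ge n\big((T-1)r-N\big)\ge Mn.$$
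Genericity then gives $\xi_y=0$ throughout frame $0$. Hence $u\le Mn\,\kappa(E_0)$.

Suppose frames $1,\dots,T-1$ contain $j$ erasures. The image that defines $\iota$ lies in
$$H(P_{E_T})\otimes\mathbb F^M+Y_0\otimes\operatorname{span}\{a_y:\ y\in E\cap[M,TM)\}.$$
This space has codimension $n(r-\rho(E_T))(M-j)$. For a random $j$-subset $J$ of $[0,M)$, (F1) and (3) give
$$\kappa(E_0)\le r-\mathbb E\,\rho(E_T\cup J)\le(1-j/M)\big(r-\rho(E_T)\big).$$
So the codimension is at least $u$, as required.

**Bursts.** Let $E=[x,x+B)$ end in frame $l\in\{b,b+1\}$. Put
$$g=T-1-l\ge4,\qquad\sigma=r-\rho(E_l),\qquad\sigma'=r-\kappa(E_0),\qquad\Sigma=\sigma+gr+\sigma'.$$
By (F2), $\rho(E_0)+\kappa(E_l)\ge B-(T+l-1)r$. Therefore
$$v(E)=B-2(l-1)r-\rho(E_0)-\kappa(E_0)-\rho(E_l)-\kappa(E_l)\le\Sigma.\tag{10}$$
We also have
$$M+v(E_l)\le\Sigma.\tag{11}$$
If $r\le M/3$, this follows from (10), since each of the $l-1\ge3$ full frames before frame $l$ contributes $M-2r\ge M/3$ to $v(E)$. If $r>M/3$, it follows from $gr\ge4r\ge M+(M-2r)$.

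For $A\subseteq E$, let $A'$ be its part before frame $l$. We claim that
$$v(A)\le\sigma\min\{1,|A'|/M\}+gr\min\{1,|A|/M\}+\sigma'.\tag{12}$$
If $|A|\le M$, use $v(A)\le|A|$ and $gr\ge M$ from (8). If $|A'|\ge M$, use (10). In the remaining case, (11) and $\sigma\le M$ give
$$v(A)\le|A'|+v(E_l)\le\Sigma-(M-|A'|)\le\Sigma-\sigma(1-|A'|/M),$$
which is (12).

Regard each coordinate of $Y_t$, for $l\le t<T$, as a bin of capacity $M$ that serves the slots before frame $t$. By Lemma 6 and (12), all but $Mn\sigma'$ of the erased $V$-symbols can be assigned to bins.

Specialize the maps $\bar\phi_{t,y}$ so that each assigned symbol goes to its own bin's coordinate, with all other entries zero. Any $M$ of the $a_y$ are independent, so the rank of (9) is then the number of assigned symbols. Thus (9) generically has nullity at most $Mn\sigma'$.

Since $E_T=\emptyset$, an element of $\mathcal K$ that vanishes on frame $0$ and has all $\xi_y=0$ satisfies check $T$. By (6),
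$$u+\iota\le Mn\sigma'+Mn\,\kappa(E_0)=Mnr.$$
Lemma 5 completes the proof. ∎

## 6. Proof of Theorems 2(a) and 1(c)

Let $B=N+cM$. We use a frame-level version of the parity-check pattern in [4, 6].

A block has positions $[0,G+B)$, which fill $T+1+c$ frames. It has one parity row for each $p\in[G,G+B)$, assigned to the frame containing $p$. The row has generic entries on all positions up to the end of that frame, with one exception: for $0\le i<c$, the rows of frame $T+i$ vanish on $[(i+1)M,iM+B)$.

Start one block at every frame. Each row $p$ involves position $p$, so $H_{t,t}$ is onto. The rate is $G/(G+B)$.

It suffices to verify (★) in one block, for a window starting at its frame $i$. Rows in earlier frames hold trivially and may also be used. If $i\ge T$, the $M$ rows of frame $i$ determine that frame. So assume $i<T$.

Call the $N-M$ rows with $p<MT$ *early*. Any $N-M$ positions below $MT$ can be matched to them in increasing order. Let $Q$ be the common support of the $M$ rows of frame $T+\min\{i,c\}$. It contains frame $i$, so these rows suffice whenever $|E\cap Q|\le M$.

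**Isolated erasures.** If $|E\cap[0,MT)|\le N-M$, the early rows suffice. Otherwise fewer than $M$ erasures lie at or beyond $MT$. We may assume $|E\cap Q|>M$.

Match the last $M$ elements of $E\cap Q$ to the $M$ rows with support $Q$. At most $N-M$ erasures remain in $[0,MT)\cup Q$, and all of them lie below $MT$. Match them to the early rows. No other erasure occurs in the rows used.

**Bursts.** Let $E=[y,y+B)$ with $y$ in frame $i$. If $i<c$, then $|E\cap Q|=M$.

If $i\ge c$, all rows are available. We may assume $cM\le y\le G$, since a later burst erases a subset of $[G,G+B)$. Put $z=\min\{MT,y+N\}$. Then $B\le z\le MT$ and $N-M\le z-y\le N$.

Match position $z+j$ to row $MT+j$ for $0\le j<cM$. Match the first $N-M$ positions of $E$ to the early rows. Match the remaining $M$ positions to the last $M$ rows, which have full support. This proves Theorem 2(a).

If $\beta=0$ and $N\le M$, apply Theorem 2(a) with $M$ in place of $N$. The rate is $T/(T+b)$, which meets the upper bound given by the pair $(0,\beta)$. This proves Theorem 1(c). ∎

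## 7. Proof of Theorem 2(b)

Put $a=\lceil N/M\rceil$, $K=aM$, $e=K-N$ and $\Gamma=G-B$. Since $K+e\le N+2M$, the hypothesis gives
$$(K+e)\Gamma\le B(\Gamma-2M).\tag{13}$$
In particular $B>K+e$ and $\Gamma>2M$.

### 7.1 The code

A *template* has three sets of positions: a head $[0,K)$, a middle $[K,L-K)$ and a tail $[G,G+K)=[G,L+e)$. The $e$ positions between the middle and the tail are unused.

For each tail position $p$ there is a row, assigned to the frame of $p$, with generic entries on all used positions up to and including $p$. The exception is that the $M$ rows of frame $T$ vanish on $[M,K)$.

> **(I)** The columns of a set $S$ of used positions are independent if $|S|\le K$ and $\big|S\cap\big([M,K)\cup[L,L+e)\big)\big|\le K-M$.

To prove (I), we check Hall's condition for a subset $S'\subseteq S$.

* If $S'$ meets $[0,M)$ or the middle, it sees all $K$ rows.
* If $S'$ lies in the tail, each position has its own row.
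* Otherwise $S'$ meets $[M,K)$, so it sees the $K-M$ rows outside frame $T$. If it contains a tail position below $MT$, it sees all rows. If not, it has at most $K-M$ elements outside frame $T$, and each element in frame $T$ has its own row.

For every $s\in M\mathbb Z$, take $B$ copies of the template shifted by $s$. Each head or tail position of each copy is a *private* symbol of the packet in that slot. This gives $2aB$ private symbols per packet.

The packet in slot $y$ also contains a vector $\xi_y$ of $a\Gamma$ *shared* symbols. Each middle position in slot $y$, in each copy, stands for a generic linear form in $\xi_y$.

Thus $n=a(G+B)$ and $\dim Y=KB$. The tail symbols make $H_{t,t}$ onto, and the rate is $G/(G+B)$. We show that $u+\iota\le KB$ in all cases. Replacing the maps $H_{i+T,i}$ by generic ones then finishes the proof, by Lemma 5.

### 7.2 Bursts

Let $E=[x,x+B)$ with $0\le x<M$. By Lemma 5, it is enough to prove (★) for the code as it stands. Put
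$$\sigma_s=\big|[s,s+K)\cap[x-\Gamma,x)\big|,\qquad I_s=[s+K,\ s+L-K).$$
Then $\sum_s\sigma_s=a\Gamma$, and $\sigma_s=0$ for $s>0$.

For $j\in[s,s+K)$, head position $j$ is erased when $j\in[x,x+B)$, and tail position $j+G$ is erased when $j\in[x-G,x-\Gamma)$. These two intervals and $[x-\Gamma,x)$ are disjoint. So a copy with shift $s$ loses at most $K-\sigma_s$ private symbols, and at most $K-M$ of them have $j\ge s+M$.

For $s\le-M$, all rows are available. By (I), the erased private positions together with any $\sigma_s$ middle positions have independent columns.

For $s=0$, use only the $M$ rows of frame $T$. They involve $M-x$ erased private symbols. These columns together with any $\sigma_0=x$ middle columns are independent.

Regard each copy as a bin of capacity $\sigma_s$ that serves $I_s$. Suppose all erased shared symbols can be assigned to bins. Specialize each linear form to the symbol assigned there, or to zero if there is none. The system formed by the rows above then has full column rank, and its unknowns include every erased symbol of frame $0$. So by Lemma 6 it suffices to prove
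$$B\sum_s\min\{\sigma_s,|A\cap I_s|\}\ge a\Gamma|A|\qquad(A\subseteq E).\tag{14}$$

Suppose first that $|A|\ge K+e$. If $\sigma_s>0$, then $E\subseteq[s,s+G+K)$, so
$$|A\cap I_s|\ge|A|-e-(K-\sigma_s)\ge\sigma_s.$$
The left side of (14) is then $a\Gamma B\ge a\Gamma|A|$.

Now suppose that $|A|<K+e$. Choose $\min\{|A|,K\}$ elements $y_0>y_1>\cdots$ of $A$, and put
$$o_i=\max\{i,\ x+K-1-y_i\}.$$
These numbers increase strictly, lie in $[0,K)$, and satisfy $o_i\le x+B-1-y_i$.

Pair $y_i$ with every $s\in M\mathbb Z$ such that $x-\Gamma+e\le s+o_i<x$. The bounds on $o_i$ give $y_i\in I_s$. For fixed $s$, the paired numbers $s+o_i$ are distinct elements of $[s,s+K)\cap[x-\Gamma,x)$. So $s$ occurs in at most $\min\{\sigma_s,|A\cap I_s|\}$ pairs.

Each $y_i$ occurs in at least $\lfloor(\Gamma-e)/M\rfloor\ge(\Gamma-2M)/M$ pairs. By (13), the left side of (14) is therefore at least
$$B\cdot\frac{|A|K}{K+e}\cdot\frac{\Gamma-2M}M\ge a\Gamma|A|.$$

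### 7.3 Isolated erasures

Let $|E|\le N$. For one copy with shift $s$, treat all its erased positions as independent unknowns, and define $\mathcal K_s$, $u_s$ and $\iota_s$ as in Lemma 5. Let $c_s$ be the number of its rows in frame $T$. Then
$$\iota_s\le c_s,\qquad u_s+\iota_s\le\dim\mathcal K_s,\qquad\sum_sc_s=K.$$

If $s\le-2M$, all rows of the copy precede frame $T$. Property (I) applies because $(K-2M)^++e\le K-M$. Thus $\mathcal K_s=0$.

At least $(L-2K-M)/M\ge(\Gamma-M)/M$ of these shifts have frame $0$ in their middle. By (13), they supply at least $a\Gamma$ generic forms in each $\xi_y$ of frame $0$. So those $\xi_y$ vanish on $\mathcal K$, and
$$u+\iota\le B\sum_s(u_s+\iota_s).$$

It remains to show that this sum is at most $\sum_sc_s$. Only $s=0$ and $s=-M$ can have $u_s>0$.

For $s=0$, any $N-M$ used positions below $MT$ can be matched to the rows before frame $T$. Hence
$$\dim\mathcal K_0\le\big(|E|-|E_T|-(N-M)\big)^++|E_T|\le M=c_0.$$

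For $s=-M$ we have $c_{-M}=e$. Put $j=|E\cap[0,K-M)|-(N-M)$. Take the erased positions of this copy before frame $T$, delete $j^+$ of those in $[0,K-M)$, and add the last $e$ tail positions. The resulting set satisfies (I).

The added positions occur only in the last $e$ rows, where they form an invertible block. So the other columns are already independent in the rows before frame $T$. If $j\le0$, this gives $u_{-M}=0$, and we are done. If $j>0$, it gives
$$\dim\mathcal K_{-M}\le j+|E\cap[MT,MT+e)|.$$

In that case $s^*=K-M$ is positive. A copy with shift $s^*$ has $c_{s^*}=M-e$, and within the window it uses only the slots $[K-M,MT)\cup[MT+e,L)$. Therefore
$$\dim\mathcal K_{-M}+\dim\mathcal K_{s^*}\le|E|-(N-M)\le M=c_{-M}+c_{s^*}.$$
This proves $u+\iota\le KB$, and with it Theorem 2(b). ∎

## References

1. A. Badr, P. Patil, A. Khisti, W.-T. Tan, J. Apostolopoulos, *Layered constructions for low-delay streaming codes*, arXiv:1308.3827.
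2. S. L. Fong, A. Khisti, B. Li, W.-T. Tan, X. Zhu, J. Apostolopoulos, *Optimal streaming codes for channels with burst and arbitrary erasures*, arXiv:1801.04241.
3. M. N. Krishnan, P. V. Kumar, *Rate-optimal streaming codes for channels with burst and isolated erasures*, arXiv:1801.05919.
4. M. N. Krishnan, D. Shukla, P. V. Kumar, *Low field-size, rate-optimal streaming codes for channels with burst and random erasures*, arXiv:1903.06210.
5. E. Domanovitz, S. L. Fong, A. Khisti, *An explicit rate-optimal streaming code for channels with burst and arbitrary erasures*, arXiv:1904.06212.
6. M. Vajha, V. Ramkumar, M. N. Krishnan, P. V. Kumar, *Explicit rate-optimal streaming codes with smaller field size*, arXiv:2105.04432.
7. D. Leong, T. Ho, *Erasure coding for real-time streaming*, arXiv:1207.3582.
8. E. Martinian, C.-E. W. Sundberg, *Burst erasure correction codes with low decoding delay*, IEEE Trans. Inform. Theory 50 (2004).
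9. A. Badr, D. Lui, A. Khisti, *Streaming-codes for multicast over burst erasure channels*, arXiv:1303.4370.
10. T. S. Han, *Nonnegative entropy measures of multivariate symmetric correlations*, Information and Control 36 (1978).
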